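# The evanescent island limit for the lake equations: uniqueness, full convergence and a rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hientzsch, Lacave and Miot proved that, when an island shrinks to a point where the depth vanishes like $|x|^a$ with $0<a<2$, a subsequence of solutions of the lake equations converges to a solution with a fixed point vortex. They left uniqueness of the limit open. We extend their theorem to all $a>0$. For lakes that are smooth away from the puncture and nonzero circulation, we prove global uniqueness for all bounded vorticities if $a\ge2$, and under a condition at the puncture if $a<2$. We also obtain a convergence rate. For every $a>0$ and every circulation, including zero, we prove uniqueness for generic bounded vorticity.

## 1. Introduction

### Setting

Write $r=|x|$, $B_s=\{r<s\}$ and $U^*=U\setminus\{0\}$. A *punctured lake* is a bounded simply connected open set $\Omega\ni0$ with a depth $b\in L^\infty(\Omega)$. The depth has a positive lower bound on each compact subset of $\Omega^*$, and $b\asymp r^a$ near $0$ for some $a>0$. After rescaling, $\overline{B_8}\subset\Omega$. Put $d\mu=b\,dx$ and $L=\operatorname{div}(b^{-1}\nabla\,\cdot)$.

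Let $\mathcal C$ be the set of $\varphi\in C_c^\infty(\Omega)$ that are constant near $0$. Let $\mathcal X\subset H_0^1(\Omega)$ be its completion for $\|\varphi\|_{\mathcal X}^2=\int b^{-1}|\nabla\varphi|^2$. Write $\hat\varphi=\varphi-\varphi(0)$. Hardy's inequality on rays,
$$\int_0^8r^{-a-1}\hat\varphi^2\,dr\le 4a^{-2}\int_0^8r^{1-a}|\partial_r\varphi|^2\,dr,$$
and Poincaré's inequality give
$$|\varphi(0)|^2+\int_\Omega r^{-a-2}\hat\varphi^2\,dx\lesssim\|\varphi\|_{\mathcal X}^2. \tag{1}$$
Thus $\delta_0\in\mathcal X'$. For $F\in\mathcal X'$, define $\mathcal GF\in\mathcal X$ by $\int b^{-1}\nabla\mathcal GF\cdot\nabla\varphi=-F(\varphi)$ for all $\varphi\in\mathcal X$.

Fix a circulation $\gamma\in\mathbb R$. A *weak solution* is a bounded function $\omega$, weak-* continuous in time, with $\omega(0)=\omega^0$ and
$$\partial_t(b\omega)+\operatorname{div}(b\omega v)=0\ \text{ in }\mathcal D',\qquad v=K[\omega]:=b^{-1}\nabla^\perp\psi,\qquad \psi=\mathcal G(b\omega+\gamma\delta_0). \tag{2}$$
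By the density result [HLM, Proposition A.1], the solutions of the limit system of [HLM] are weak solutions in this sense.

An *evanescent family* consists, as in [HLM], of lakes $\Omega_\varepsilon=\widetilde\Omega_\varepsilon\setminus\mathcal I_\varepsilon\subset\Omega$ with one island $\mathcal I_\varepsilon\ni0$. Their depths, extended by zero, satisfy:

- $b_\varepsilon\le Cb$, and $b_\varepsilon\to b$ in $L^1$;
- on each compact subset of $\Omega^*$, $b_\varepsilon$ has a uniform positive lower bound for small $\varepsilon$.

Define $\mu_\varepsilon$, $\mathcal X_\varepsilon$ and weak solutions as above, using $b_\varepsilon$ and the functions in $C_c^\infty(\widetilde\Omega_\varepsilon)$ that are constant near $\mathcal I_\varepsilon$. Then $\gamma$ is the circulation around the island, and $\mathcal X_\varepsilon\subset\mathcal X$ with uniformly bounded inclusion.

Let $(v_\varepsilon,\omega_\varepsilon)$ be weak solutions with datum $\omega^0$ and $|\omega_\varepsilon|\le\|\omega^0\|_\infty$. These exist by [LNP]. Set
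$$\mathcal E_\varepsilon(t)=\big\|\sqrt{b_\varepsilon}\,v_\varepsilon(t)-\sqrt b\,v(t)\big\|_{L^2(\Omega)}.$$

### Previous results

The main theorem of [HLM] assumes $0<a<2$. It gives a subsequence with $\mathcal E_\varepsilon\to0$ in $L^2_{\rm loc}(\mathbb R_+)$. The limit satisfies $v\in L^\infty_tL^p_{\rm loc}$ for $p<4/(2+a)$, and $\operatorname{curl}v=b\omega+\gamma\delta_0$. The authors note that for $a\ge2$ their argument gives the equation on $\Omega^*$. They describe uniqueness for the limit system as a difficult open question, even for $\gamma=0$. I know of no later result on this question.

Uniqueness is known for smooth lakes whose depth has no interior zero [BM, LNP]. The proofs use a Calderón–Zygmund inequality, which fails at a puncture. Indeed, if $b=r^a$ and $\nu\in(0,1)$ solves $\nu(\nu+a)=1$, then $L(r^{a+\nu}\sin\theta)=0$. The corresponding velocity has no vorticity and no circulation, yet has size $r^{\nu-1}$.

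The closest result for constant depth concerns the vortex–wave system. Meyer [M] proves uniqueness when the initial vorticity is $\kappa+O(r^\alpha)$ near the vortex, with $\kappa$ constant and $\alpha>2$. Earlier work required it to be constant there [LM].

### New results

Put $h=\widehat{\mathcal G\delta_0}$ and $H=b^{-1}\nabla^\perp h$.

**Theorem 1.** *Let $a>0$, $\gamma\in\mathbb R$ and $\omega^0\in L^\infty$. Every evanescent family has a subsequence along which $\omega_\varepsilon\overset{*}{\rightharpoonup}\omega$ and $\mathcal E_\varepsilon\to0$ locally uniformly on $[0,\infty)$, where $(v,\omega)$ is a weak solution. Every weak solution satisfies*
$$v-\gamma H\in L^\infty_tL^2_{\rm loc}(\Omega),\qquad \operatorname{curl}v=b\omega+\gamma\delta_0\quad\text{in }\mathcal D'(\Omega).$$
*Moreover, $H\in L^p_{\rm loc}(\Omega)$ exactly when $p<2$.*

Call the lake *regular* if:

- $\partial\Omega$ is smooth, $b\in C^\infty(\Omega^*)$, and $|\nabla^kb|\le C_kr^{a-k}$ on $B_8^*$ for all $k$;
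- near $\partial\Omega$, $b=c\operatorname{dist}(\cdot,\partial\Omega)^{a_0}$, with $a_0\ge0$ and $c$ smooth and positive up to the boundary.

No symmetry is assumed. A smooth depth with a nondegenerate zero has $a=2$.

**Theorem 2.** *On a regular lake, the weak solution is unique for all time in each of the following cases.*

*(a) $\gamma\neq0$, $a\ge2$, and $\omega^0\in L^\infty$ is arbitrary.*

*(b) $\gamma\ne0$, $a<2$, and $|\omega^0-\kappa|\le Cr^{2-a}$ for some constant $\kappa$.*

*(c) $\gamma\in\mathbb R$ and $a>0$ are arbitrary, and $\omega^0$ belongs to a dense $G_\delta$ subset of $\mathcal B_M=\{\|\omega^0\|_\infty\le M\}$ with the $L^1$ metric. This subset depends only on the lake, $\gamma$ and $M$.*

*In each case, Theorem 1 holds for every evanescent family without extracting a subsequence.*

Case (b) includes all Lipschitz data when $1\le a<2$. Case (c) with $\gamma=0$ also removes the subsequence, for generic data on regular lakes, from the emergent island theorem of [HLM].

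**Theorem 3.** *Assume (a) or (b), and that $x\cdot\nabla b>0$ for small $x\ne0$. Consider the flooding family $b_\varepsilon=(b-\varepsilon)_+$, $\Omega_\varepsilon=\{b>\varepsilon\}$. For every $T$ there is $C$ such that, for small $\varepsilon$,*
$$C^{-1}\varepsilon^{1/2}\le\mathcal E_\varepsilon(t)\le C\varepsilon^{\frac12e^{-Ct}},\qquad 0\le t\le T.$$

I do not settle uniqueness for *every* bounded datum when $a<2$ or $\gamma=0$.

### Method and credit

We compare flows in $L^2$, following Loeper [L]. We use a distance that weights radial separation $r^{-2}$ times more heavily than tangential separation. Meyer [M] uses this weighting, building on Agrawal and Nahmod [AN].

In our problem the non-vortex part of the velocity is itself unbounded, and the streamlines need not be nearly circular. We handle this with an action variable corrected by one step of classical adiabatic averaging.

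The Baire scheme for (c) is the one used for the Euler equations by Galeati [G]. The required dense set comes from a fixed point argument that removes the vorticity from particles that will approach the puncture.

Throughout, $T<\infty$ is fixed. Constants may depend on $T$, the lake and the reference solution, but not on $\varepsilon$. The function $\ell(s)=s\log(e+1/s)$ is increasing and concave, and *log-Lipschitz* means having modulus of continuity $C\ell$. Fix $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$.

## 2. Elliptic estimates and proof of Theorem 1

Let $\rho_j=2^{-j}$, $A_j=\{\rho_j/2<r<2\rho_j\}$ for $j\ge1$, and $A_0=\Omega\setminus\overline{B_{1/2}}$. Let $(\chi_j)_{j\ge0}$ be a smooth dyadic partition of unity subordinate to these sets. On annuli $r\asymp\rho$, the operator $\rho^aL$ is uniformly elliptic. So the Harnack, Caccioppoli and local boundedness estimates hold there with uniform constants after rescaling.

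**Lemma 4.** *(i) We have $h\asymp r^a$ on $B_4$, and $\|H\|_{L^2(A_j)}\asymp1$ for $j\ge1$.*

*(ii) There is $\lambda\in(0,1)$ with the following property. Let $f,g\in L^2$ vanish outside $A_j$. Put $F=f+\operatorname{div}g$, $N=\rho_j\|f\|_2+\|g\|_2$ and $u=\widehat{\mathcal GF}$. Then*
$$\rho^{-1}\|u\|_{L^2(\rho/4<r<4\rho)}\lesssim N\rho^a\min(1,\rho/\rho_j)^\lambda,\qquad 0<\rho\le1.$$

*Proof.* (i) Let $\tau_0=\|\mathcal G\delta_0\|^2_{\mathcal X}=-(\mathcal G\delta_0)(0)$. For $0\le\tau\le\tau_0$, the truncation $\min(h,\tau)-\tau$ belongs to $\mathcal X$ and has value $-\tau$ at $0$. Testing with it gives
$$\int_{\{h<\tau\}}b^{-1}|\nabla h|^2=\tau.$$
Taking $\tau=0$ shows $h\ge0$. By (1), $\int r^{-a-2}\min(h,\tau)^2\lesssim\tau$. This also holds for $\tau>\tau_0$, by (1) applied to $\mathcal G\delta_0$. Choosing $\tau=\inf_{\rho/2<r<\rho}h$ and using Harnack's inequality gives $h\lesssim r^a$.

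Conversely, test with a cutoff equal to $1$ on $B_\rho$ and supported in $B_{3\rho/2}$. The Caccioppoli and Harnack inequalities give
$$1\lesssim\rho^{-a}\|\nabla h\|_{L^2(\rho<r<3\rho/2)}\lesssim\rho^{-a}\inf_{\partial B_\rho}h.$$
This proves both lower bounds. The upper bound on $H$ follows from Caccioppoli's inequality.

(ii) Put $c_f=\int f$, so $|c_f|\lesssim N$. Since $(F-c_f\delta_0)(\varphi)=\int(f\hat\varphi-g\cdot\nabla\varphi)$, inequality (1) gives $\|F-c_f\delta_0\|_{\mathcal X'}\lesssim N\rho_j^{a/2}$. By (1) and (i), the quantity to be estimated is $\lesssim N(\rho^a+\rho^{a/2}\rho_j^{a/2})$. This proves the claim for $\rho\gtrsim\rho_j$, and gives $|u|\lesssim Nh$ on $\partial B_{\rho_j/8}$.

For $s\le\rho_j/8$, let $k_-(s)$ and $k_+(s)$ be the minimum and maximum of $u/h$ on $\partial B_s$. Then
$$k_-(s)h\le u\le k_+(s)h\quad\text{in }B_s.$$
Indeed, by (1), $(u-k_+h)_+\mathbf 1_{B_s}$ is an $\mathcal X$-limit of functions in $C_c^\infty(B_s^*)$. Testing with it shows that it vanishes. The other inequality is proved in the same way.

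Apply Harnack's inequality on $\partial B_{s/2}$ to $h$, $k_+h-u$ and $u-k_-h$. It shows that $k_+-k_-$ shrinks by a fixed factor when $s$ is halved. Hence, for some constant $k$,
$$|u-kh|\lesssim Nr^a(r/\rho_j)^\lambda\quad\text{in }B_{\rho_j/8}.$$
Testing the equation for $u-kh$ with $\zeta(x/s)$ and using Caccioppoli's inequality gives $|k|\lesssim N(s/\rho_j)^\lambda$. Letting $s\to0$, we get $k=0$. ∎

**Proof of Theorem 1.** Apply Lemma 4 to each $\chi_jb\omega$, for which $N\lesssim\rho_j^{2+a}$, and sum. With Caccioppoli's inequality, this gives
$$\rho^{-1}\|\hat\psi-\gamma h\|_{L^2(\rho/4<r<4\rho)}\lesssim\rho^{a+\lambda},\qquad \|v-\gamma H\|_{L^2(A_j)}\lesssim\rho_j^\lambda\quad(j\ge1). \tag{3}$$
Together with Lemma 4(i), this proves the integrability statements.

For $\varphi\in C_c^\infty(\Omega)$, the functions $\varphi-\zeta(nx)\hat\varphi\in\mathcal C$ have uniformly bounded gradients. Since $v\in L^1_{\rm loc}$, testing with them and letting $n\to\infty$ identifies $\operatorname{curl}v$.

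For the convergence, define on $\mathcal X$ the seminorm
$$\sigma_\varepsilon(\psi)=\inf_{\tilde\psi\in\mathcal X_\varepsilon}\Big\|\frac{\nabla\psi}b-\frac{\nabla\tilde\psi}{b_\varepsilon}\Big\|_{L^2(\mu_\varepsilon)}+\Big\|(\sqrt{b_\varepsilon}-\sqrt b)\frac{\nabla\psi}b\Big\|_{L^2}.$$
These seminorms are uniformly bounded. They tend to zero on $\mathcal C$, where we may take $\tilde\psi=\psi$ for small $\varepsilon$. Hence they tend to zero uniformly on compact subsets of $\mathcal X$.

For any bounded $\omega$, with $v=K[\omega]$, and any $z\in\mathcal X_\varepsilon$, we have $\int(v_\varepsilon-v)\cdot\nabla^\perp z=-\int(b_\varepsilon\omega_\varepsilon-b\omega)z$. Taking $z=\psi_\varepsilon-\tilde\psi$ yields
$$\mathcal E_\varepsilon+\|v_\varepsilon-v\|_{L^2(\mu_\varepsilon)}\lesssim\sigma_\varepsilon(\psi)+\|b_\varepsilon\omega_\varepsilon-b\omega\|_{\mathcal X'}. \tag{4}$$

By (1), $\|v_\varepsilon\|_{L^2(\mu_\varepsilon)}\lesssim1$. So the functions $t\mapsto\int b_\varepsilon\omega_\varepsilon\varphi$ are equi-Lipschitz for each $\varphi\in C_c^\infty(\Omega^*)$. Along a subsequence, $\omega_\varepsilon\overset*\rightharpoonup\omega$, and $b_\varepsilon\omega_\varepsilon\to b\omega$ weakly in $L^2$, locally uniformly in time.

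The embedding $L^2\subset\mathcal X'$ is compact. Thus this convergence is strong in $\mathcal X'$, and $\psi(t)$ stays in a compact subset of $\mathcal X$. By (4), $\mathcal E_\varepsilon\to0$ locally uniformly.

We may therefore pass to the limit in (2) on $\Omega^*$. The origin is removed by a cutoff, because
$$\delta^{-1}\int_{B_{2\delta}}|v|\,d\mu\lesssim\delta^{a/2}\|v\|_{L^2(\mu)}. \tag{5}$$
This completes the proof. ∎

## 3. Trajectories on a regular lake

From now on the lake is regular. Weak solutions exist by Theorem 1, applied to $\Omega\setminus\overline{B_\varepsilon}$ with depth $b$.

We use the following result ([BM, Theorem 2.3 and Remark 2.6]; see also [AL, Theorem 2.1]). Consider a smooth lake with no interior zero, whose depth near each shore is a smooth positive multiple of a nonnegative power of the distance. A finite-energy solution of the div–curl problem with bounded curl is then tangent to the boundary, bounded, log-Lipschitz and in $H^1$. Its norms are controlled by its energy norm and the supremum of its curl.

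Apply this to a cutoff of $\psi$, after modifying $b$ near $0$. For bounded $\omega$, we find that $K[\omega]$ has these properties on each $\overline\Omega\setminus B_s$. Rescaled interior estimates and (3) give
$$\begin{gathered}|\hat\psi-\gamma h|+r|\nabla(\psi-\gamma h)|\lesssim r^{a+\lambda}\ \text{ on }B_1,\\ |v|\lesssim r^{-1}\ \text{ on }\Omega,\qquad \|\nabla v\|_{L^1(A_j)}\lesssim1.\end{gathered} \tag{6}$$

**Lemma 5.** *Let $v=K[\tilde\omega]$ with $|\tilde\omega|\le M$ on $[0,T]\times\Omega$. For a.e. $x$, there is a unique trajectory $X_t(x)$ of $v$ starting at $x$, and it stays in $\Omega^*$. The maps $X_t$ preserve $\mu$, and, uniformly in $\tilde\omega$,*
$$\mu\Big\{x:\min_{t\le T}|X_t(x)|\le\delta\Big\}\lesssim\delta^{a/2}. \tag{7}$$
*Every bounded solution of $\partial_t(b\omega)+\operatorname{div}(b\omega v)=0$ satisfies $\omega(t,X_t)=\omega^0$ a.e.*

*Proof.* Near $\partial\Omega$, the normal velocity at distance $s$ from the boundary is $O(\ell(s))$. So trajectories do not reach $\partial\Omega$. A cutoff argument also shows that the continuity equation holds on $\mathbb R^2$ after extension by zero.

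The superposition principle [AGS, Theorem 8.2.1] states that a narrowly continuous, finite, nonnegative solution $\nu_t$ of the continuity equation with $\iint|v|^2d\nu_t\,dt<\infty$ consists of the time marginals of a measure on integral curves of $v$. Apply it to $\mu$ and to $(\omega+\|\omega\|_\infty)\mu$.

A curve that reaches $\overline{B_\delta}$ either starts in $B_{2\delta}$ or travels a length at least $\delta$ inside it. By (5) and Chebyshev's inequality, such curves have measure $O(\delta^{a/2})$. Thus almost every curve avoids $0$.

Away from $0$, integral curves are unique forwards and backwards, by Osgood's lemma. Both measures are therefore transported by the same injective flow, which proves the lemma. ∎

For a weak solution, (2) gives
$$\partial_t\psi=-\mathcal G\operatorname{div}(b\omega v),\qquad \|\partial_tv\|_{L^2(\mu)}=\|\partial_t\psi\|_{\mathcal X}\lesssim1. \tag{8}$$
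With the spatial estimates, this makes $v$ jointly continuous away from $0$.

**Lemma 6.** *If $\gamma\ne0$, the flow of any weak solution satisfies $|X_t(x)|\asymp|x|$ for $t\le T$.*

*Proof.* Apply Lemma 4 with $g=\chi_jb\omega v$, for which $N\lesssim\rho_j^a$, and sum over $j$. By (8) and local boundedness, $|\partial_t\hat\psi|\lesssim r^a$ on $B_1$. By (6), $|\hat\psi|\asymp r^a$ on a fixed small disc. Since $v\cdot\nabla\psi=0$, we obtain $|\frac d{dt}\hat\psi(t,X_t)|\lesssim|\hat\psi(t,X_t)|$ while $X_t$ is in that disc. Gronwall's lemma concludes. ∎

## 4. A stability criterion

Let $(v,\omega)$ be a weak solution on $[0,T]$, and put $D_v=\partial_t+v\cdot\nabla$. A *gauge* for it is a constant $\kappa$ together with a Lipschitz map $\Xi:[0,T]\times\Omega\to\mathbb R^n$ with the following properties.

First, $\Xi$ is smooth in $x\ne0$, and each of its spatial derivatives is Lipschitz in $t$, locally uniformly in $\Omega^*$. Second, writing $d=|\Xi(t,x)-\Xi(t,y)|$, we have
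$$|\omega(t,x)-\kappa|\,(|x|+|y|)^a|x-y|\lesssim d, \tag{G1}$$
$$\big(\Xi(t,x)-\Xi(t,y)\big)\cdot\big(D_v\Xi(t,x)-D_v\Xi(t,y)\big)\le C\ell(d^2), \tag{G2}$$
for a.e. $(t,x)$ with $\omega(t,x)\ne\kappa$, and all $y\in\Omega^*$.

**Proposition 7.** *Suppose $(v,\omega)$ has a gauge. Let $(v_\varepsilon,\omega_\varepsilon)$ be a weak solution with circulation $\gamma$ and bounded datum $\omega_\varepsilon^0$, either on $\Omega_\varepsilon$ or on the punctured lake itself (then $b_\varepsilon=b$ and $\sigma_\varepsilon=0$). Assume that $\omega_\varepsilon$ is transported by a $\mu_\varepsilon$-preserving flow $Y_t$ of $v_\varepsilon$ in $\Omega^*$. If*
$$\eta:=\sup_{t\le T}\sigma_\varepsilon(\psi(t))+\|b_\varepsilon-b\|_{L^1}^{1/2}+\|\omega_\varepsilon^0-\omega^0\|_{L^2(\mu_\varepsilon)}\le1,$$
*then $\mathcal E_\varepsilon(t)\le C\eta^{e^{-Ct}}$ on $[0,T]$. In particular, $(v,\omega)$ is the only weak solution on $[0,T]$ with datum $\omega^0$.*

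*Proof.* For each $\varphi\in\mathcal X$, there is $g\ge0$ with $\|g\|_{L^2(\mu)}\lesssim\|\varphi\|_{\mathcal X}$ such that, for $x,y$ outside a null set,
$$|\varphi(x)-\varphi(y)|\lesssim|x-y|\big(|x|^ag(x)+|y|^ag(y)\big). \tag{9}$$
To see this, extend $\varphi$ by zero and set $g=r^{-a}(\mathcal M_{r/4}|\nabla\varphi|+|\hat\varphi|/r)$, where $\mathcal M_s$ is the maximal function over radii at most $s$. If $|x-y|\le\frac18\min(|x|,|y|)$, then (9) is the standard pointwise maximal inequality for Sobolev functions. Otherwise $|x|+|y|\lesssim|x-y|$, and the term $|\hat\varphi|/r$ suffices. The bound on $g$ follows from (1) and the maximal theorem on each dyadic annulus.

Define
$$Q(t)=\int_{\{\omega^0\neq\kappa\}}|\Xi(t,X_t)-\Xi(t,Y_t)|^2\,d\mu_\varepsilon.$$
The transport formulas give
$$\begin{aligned}\int\varphi\,(b_\varepsilon\omega_\varepsilon-b\omega)\,dx={}&\int[\varphi(Y_t)-\varphi(X_t)](\omega^0-\kappa)\,d\mu_\varepsilon+\int\varphi(Y_t)(\omega^0_\varepsilon-\omega^0)\,d\mu_\varepsilon\\&+\int[\kappa\varphi+(\omega^0-\kappa)\varphi(X_t)](b_\varepsilon-b)\,dx.\end{aligned}$$
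By (9), (G1), measure preservation and $\mu_\varepsilon\lesssim\mu$, the first term is $O(Q^{1/2}\|\varphi\|_{\mathcal X})$. The other two are $O(\eta\|\varphi\|_{\mathcal X})$, by Cauchy–Schwarz and $(b_\varepsilon-b)^2/b\lesssim|b_\varepsilon-b|$. So (4) gives
$$\mathcal E_\varepsilon+\|v_\varepsilon-v\|_{L^2(\mu_\varepsilon)}\lesssim Q^{1/2}+\eta. \tag{10}$$
This holds for a.e. $t$, hence for all $t$ by continuity.

Along the two flows,
$$\tfrac d{dt}\Xi(t,X_t)=D_v\Xi(t,X_t),\qquad \tfrac d{dt}\Xi(t,Y_t)=\big(D_v\Xi+(v_\varepsilon-v)\cdot\nabla\Xi\big)(t,Y_t).$$
By (G2), Jensen's inequality, the boundedness of $\nabla\Xi$ and (10),
$$Q(t)\lesssim\int_0^t\ell(Q+\eta^2)\,ds.$$
Osgood's lemma gives $Q(t)\lesssim\eta^{2e^{-Ct}}$, and (10) gives the estimate. Uniqueness is the case $\eta=0$, since every weak solution has a flow by Lemma 5. ∎

## 5. Construction of a gauge: Theorem 2(a) and (b)

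After a reflection, assume $\gamma>0$. Take $\kappa=0$ in case (a), and put $m=\max(a,2)$. Given a weak solution, let $f=b(\omega-\kappa)$. Lemmas 5 and 6 give
$$|f|\lesssim r^m,\qquad \partial_tf+\operatorname{div}(fv)=0\quad\text{on }(0,T)\times\mathbb R^2. \tag{11}$$

We use two classes of functions on $[0,T]\times B_{r_1}^*$. The radius $r_1>0$ may be decreased finitely many times.

- $F\in S_k^n$ if $|\partial_t^i\partial_x^\alpha F|\le C_\alpha r^{n-|\alpha|}$ for all $\alpha$ and all $i\le k$. Time derivatives are weak.
- $F\in\mathcal N$ if $\rho^{-3}F(t,\rho\,\cdot)$ is bounded and log-Lipschitz on $\{1/2\le r\le1\}$, uniformly in $\rho<r_1$ and a.e. $t$.

Note that $S_0^3\subset\mathcal N$ and $S_0^0\,\mathcal N\subset\mathcal N$.

### Step 1. Splitting the velocity

We show that, near $0$,
$$v=V+u,\qquad V=b^{-1}\nabla^\perp\Psi,\qquad\Psi\in S_2^a,\qquad u\in\mathcal N. \tag{12}$$
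Let $\phi_j=\widehat{\mathcal G(\chi_jf)}$ and $\zeta_j(x)=\zeta(16x/\rho_j)$. Write $\hat\psi=\Psi+\mathcal R$, where
$$\Psi=\gamma h+\kappa\,\widehat{\mathcal Gb}+\sum_j\zeta_j\phi_j,\qquad\mathcal R=\sum_j(1-\zeta_j)\phi_j.$$

*The remainder.* On $\{\rho/2\le r\le\rho\}$, only terms with $\rho_j\le16\rho$ contribute to $\mathcal R$. By Lemma 4 and (11), $\phi_j(\rho\,\cdot)$ is $O(\rho^a\rho_j^4)$ in $L^2(1/4<r<4)$.

On that annulus it solves a uniformly elliptic equation with uniformly smooth coefficients and source $\rho^{a+2}(\chi_jf)(\rho\,\cdot)$. This source vanishes unless $\rho_j\asymp\rho$, so it is also $O(\rho^a\rho_j^4)$. By interior estimates, $\phi_j(\rho\,\cdot)$ and its gradient are bounded and log-Lipschitz with that bound.

Summing, $\mathcal R(\rho\,\cdot)$ and its gradient are $O(\rho^{a+4})$ in the same norms. Thus $u=b^{-1}\nabla^\perp\mathcal R\in\mathcal N$.

*The smooth part.* The time-independent function $\gamma h+\kappa\widehat{\mathcal Gb}$ lies in $S_2^a$, by (6) and interior estimates. It remains to prove
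$$|\partial_t^i\partial^\alpha\phi_j(t,x)|\le C_\alpha P,\qquad P:=|x|^{a-|\alpha|}(|x|/\rho_j)^\lambda, \tag{13}$$
for $i\le2$ and $0<|x|\le\rho_j/8$. Indeed, the factors $(|x|/\rho_j)^\lambda$ have a bounded sum over these $j$.

Fix $x,\alpha,j$. Take a dyadic cutoff $\tilde\chi_j$ supported in $A_j$ and equal to $1$ on a neighbourhood $U_j$ of $\operatorname{supp}\chi_j$. The functional
$$F\mapsto\partial^\alpha\widehat{\mathcal G(\tilde\chi_jF)}(x)$$
is continuous on $\mathcal X'$, so it equals $F(\tilde q)$ for some $\tilde q\in\mathcal X$. Taking $F=L\varphi$ with $\varphi\in C_c^\infty(U_j)$ shows that $L\tilde q=0$ on $U_j$. Taking $F\in L^2(U_j)$, and using Lemma 4 with interior estimates near $x$, gives $\|\tilde q\|_{L^2(U_j)}\lesssim\rho_jP$.

Put $q=\chi_j\tilde q$. Then $\partial^\alpha\phi_j(t,x)=\int f(t)q$, and
$$\|q\|_\infty+\rho_j\|\nabla q\|_\infty+\|\nabla^2q\|_{L^1(\Omega)}+\rho_j^{a/2}\|q\|_{\mathcal X}\lesssim P. \tag{14}$$
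For $j\ge1$ this follows from interior estimates. For $j=0$, they give $|Lq|\lesssim P$, since $Lq$ is supported in $\operatorname{supp}\nabla\chi_0$. As $q=\mathcal G(Lq)$, the boundary estimate of Section 3 bounds $b^{-1}\nabla q$ by $CP$ in $L^\infty\cap H^1$. Since $\nabla b\in L^1$, (14) follows.

Now use (11) twice:
$$\frac d{dt}\int fq=\int f\,v\cdot\nabla q,\qquad \frac{d^2}{dt^2}\int fq=\int f\,\partial_tv\cdot\nabla q+\int f\,v\cdot\nabla(v\cdot\nabla q).$$
The second use is legitimate because $v\cdot\nabla q\in W^{1,1}((0,T)\times\Omega)$ vanishes near $0$, while $f$ and $fv$ are bounded.

By (6), (8) and (14), the derivatives of orders $0,1,2$ are bounded by constant multiples of
$$\rho_j^{m+2}P,\qquad\rho_j^mP,\qquad(\rho_j^{m-a/2}+\rho_j^{m-2})P.$$
Since $m=\max(a,2)$, this proves (13), and hence (12).

### Step 2. There are no stagnation points near the puncture

We claim that $|\nabla h|\gtrsim r^{a-1}$ for small $r$. Suppose not, and rescale $h$ and $b$ along a sequence of radii tending to zero. A subsequence converges smoothly on compact subsets of $\mathbb R^2\setminus\{0\}$ to $h_\infty,b_\infty\asymp r^a$. Here $\operatorname{div}(b_\infty^{-1}\nabla h_\infty)=0$, and $h_\infty$ has a critical point $y_0$ with $|y_0|=1$.

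Put $c=h_\infty(y_0)$ and $h_\infty(0)=0$. By the maximum principle, every component of $\{h_\infty<c\}$ contains $0$, and every component of $\{h_\infty>c\}$ is unbounded. As $h_\infty\to\infty$ at infinity, both sets are connected.

By the Hartman–Wintner theorem [HW], in complex notation,
$$h_\infty(y)-c=\operatorname{Re}\big(c'(y-y_0)^n\big)+o(|y-y_0|^n),\qquad c'\ne0,\quad n\ge2.$$
So $h_\infty-c$ alternates in sign on at least four short segments issuing from $y_0$. Join two consecutive negative segments within $\{h_\infty<c\}$. This gives a Jordan curve through $y_0$ that separates two positive segments, contradicting the connectedness of $\{h_\infty>c\}$. The claim follows.

The field $H$ is curl-free on $B_1^*$ with circulation $1$. So $\nabla\vartheta=2\pi H$ defines a map $\vartheta:B_1^*\to\mathbb T=\mathbb R/2\pi\mathbb Z$. By the claim, (6) and the estimate for $\mathcal R$, for small $r$ we have
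$$\Psi\asymp r^a,\qquad V\cdot\nabla\vartheta=2\pi\gamma|H|^2+O(r^{\lambda-2})\asymp r^{-2}. \tag{15}$$

### Step 3. A corrected action variable

Use $(E,\vartheta)=(\Psi(t,x),\vartheta(x))$ as coordinates. For small $E_0$, (15) shows that this map is a proper local diffeomorphism from the punctured neighbourhood $\{0<\Psi<E_0\}$ to $(0,E_0)\times\mathbb T$. It is therefore a covering. Every component of its domain approaches $0$, so the domain is connected. A small circle maps to a generator of the fundamental group, so the covering is a diffeomorphism.

As a map from $(\log r,\theta)$ to $(\log E,\vartheta)$, it has Jacobian $\asymp1$ and bounded derivatives, including up to two time derivatives. Hence, for $k\le2$, membership in $S_k^n$ is equivalent to the bounds $|\partial_t^i(E\partial_E)^l\partial_\vartheta^{l'}F|\lesssim E^{n/a}$ for $i\le k$ and all $l,l'$.

Put $p=(V\cdot\nabla\vartheta)^{-1}\in S_2^2$ and $w=\partial_t\Psi\in S_1^a$. In the new coordinates, $d\mu=p\,dE\,d\vartheta$, and $D=\partial_t+V\cdot\nabla$ becomes
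$$D=\partial_t+w\,\partial_E+p^{-1}\partial_\vartheta.$$
Since $V$ preserves $\mu$, we have
$$\partial_tp+\partial_E(pw)=0. \tag{16}$$

Let a bar denote the average over $\vartheta$, and define
$$I=\int_0^E\bar p\,dE',\qquad g=\int_0^\vartheta\big(p\,\overline{pw}-\bar p\,pw\big)\,d\vartheta',\qquad\Theta=\int_0^\vartheta\frac p{\bar p}\,d\vartheta'\in\mathbb T.$$
Then $I\in S_2^{a+2}$ and $I\asymp r^{a+2}$. The integrand defining $g$ has zero average, so $g$ is periodic, and $g\in S_1^{a+4}$.

By (16), $\partial_tI=-\overline{pw}$. Thus $DI=w\bar p-\overline{pw}=-p^{-1}\partial_\vartheta g$, and
$$D(I+g)=\partial_tg+w\,\partial_Eg\in S_0^{a+4},\qquad D\Theta-1/\bar p=\partial_t\Theta+w\,\partial_E\Theta\in S_0^0.$$

Set
$$R_0=I^{1/(a+2)},\qquad R=(I+g)^{1/(a+2)},\qquad Z=R^3e^{i\Theta}.$$
Then $R\asymp r$, $R\in S_1^1$, $Z\in S_1^3$, $R-R_0\in S_1^3$ and $DR\in S_0^3$.

Write $1/\bar p=\Lambda(t,R_0)$. The real function $\Lambda$ satisfies $|\partial_s^k\Lambda(t,s)|\lesssim s^{-2-k}$, so $\Lambda(t,R_0)-\Lambda(t,R)\in S_0^0$. Since $D_v=D+u\cdot\nabla$ and $u\in\mathcal N$, we conclude that
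$$D_vR\in\mathcal N,\qquad D_vZ-i\Lambda(t,R)Z\in\mathcal N. \tag{17}$$

### Step 4. The gauge

For $x,y\in\Omega^*$, put $\delta=(|x|+|y|)^2|x-y|$. We need three estimates for $x,y$ near $0$, and we suppress $t$.

First,
$$\delta\lesssim|Z(x)-Z(y)|. \tag{18}$$
Indeed, $\partial_\vartheta\Theta\asymp1$ and $E\partial_E\log R_0\asymp1$. So $W_0=R_0e^{i\Theta}$ is a diffeomorphism onto a punctured disc, and its inverse has bounded derivative. Therefore $|x-y|\lesssim|W_0(x)-W_0(y)|$. The same holds for $W=Re^{i\Theta}$ if $r_1$ is small, because $W-W_0$ has Lipschitz constant $O(r_1^2)$ on $B_{r_1}$. Now (18) follows from $Z=|W|^2W$ and the elementary inequality
$$\big||W|^2W-|W'|^2W'\big|\gtrsim(|W|+|W'|)^2|W-W'|.$$

Second, every $F\in\mathcal N$ satisfies
$$|F(x)-F(y)|\lesssim\ell(\delta). \tag{19}$$
Assume $|y|\le|x|$. If $|y|\ge|x|/2$, the left side is $\lesssim|x|^3\ell(|x-y|/|x|)\le\ell(\delta)$, by concavity. Otherwise it is $\lesssim|x|^3\lesssim\delta$.

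Third, assume by symmetry that $R(y)\le R(x)$, and write
$$i\Lambda(R(x))Z(x)-i\Lambda(R(y))Z(y)=i\Lambda(R(x))\big(Z(x)-Z(y)\big)+i\big(\Lambda(R(x))-\Lambda(R(y))\big)Z(y). \tag{20}$$
The first term on the right is orthogonal to $Z(x)-Z(y)$. The second is $O(|R(x)-R(y)|)$, since $|\partial_s\Lambda|\lesssim s^{-3}$ and $|Z(y)|=R(y)^3$.

Fix $s<r_1/4$ and define
$$\Xi=\big(\zeta(x/2s)R,\ \zeta(x/2s)Z,\ \xi_s\big),\qquad\xi_s(x)=\big(1-\zeta(2x/s)\big)x.$$
This map has the regularity required of a gauge. We check that $\delta\lesssim d$ and that (G2) holds, for all $x,y\in\Omega^*$.

- If $x,y\in B_{2s}$, both statements follow from (17)–(20) and $D_v\xi_s\in\mathcal N$.
- If one point is outside $B_{2s}$, then $d\ge|\xi_s(x)-\xi_s(y)|\gtrsim|x-y|$. Moreover, $D_v\Xi$ is bounded, and is log-Lipschitz outside $B_s$. Hence $|D_v\Xi(x)-D_v\Xi(y)|\lesssim\ell(|x-y|)$, and both statements follow.

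Finally, $|\omega(t,x)-\kappa|\lesssim|x|^{m-a}$ by Lemmas 5 and 6. So the left side of (G1) is $\lesssim(|x|+|y|)^m|x-y|\lesssim\delta\lesssim d$.

Thus $\Xi$ is a gauge. Since $T$ is arbitrary, Proposition 7 proves uniqueness in cases (a) and (b). ∎

## 6. Generic uniqueness: Theorem 2(c)

Now $\gamma$ and $a>0$ are arbitrary. If a weak solution has $\omega=0$ on $[0,T]\times B_{2s}$, then $\kappa=0$ and $\Xi=\xi_s$ form a gauge, by the second case in Step 4. Such a solution is therefore unique on $[0,T]$. We show that the data of such solutions are dense in $\mathcal B_M$.

Fix $\omega^0\in\mathcal B_M$ and a small $\delta>0$. Choose a continuous $\beta:[0,\infty)\to[0,1]$ with $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$. Let $\mathcal K$ be the closed ball of radius $M$ in $L^\infty((0,T)\times\Omega)$. With the weak-* topology it is convex, compact and metrizable.

For $\tilde\omega\in\mathcal K$, let $X$ be the flow of $K[\tilde\omega]$. Define $\mathcal T\tilde\omega=\omega\in\mathcal K$ by
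$$\omega_\delta^0(x)=\omega^0(x)\,\beta\Big(\delta^{-1}\min_{t\le T}|X_t(x)|\Big),\qquad\omega(t)\mu=(X_t)_\#(\omega_\delta^0\mu).$$

We claim that $\mathcal T$ is continuous. Suppose $\tilde\omega_n\overset*\rightharpoonup\tilde\omega$. The corresponding velocities are uniformly bounded and log-Lipschitz away from $0$. Their integrals over any time interval converge in $L^2(\mu)$, since $K$ is affine and compact, and hence converge locally uniformly in $\Omega^*$.

For a.e. $x$, the trajectory $X_\cdot(x)$ stays in a compact subset of $\Omega^*$. Stop $X^n_\cdot(x)$ when it leaves a compact neighbourhood of this set. The stopped curves are equi-Lipschitz, and every limit solves the limiting ODE up to the limiting stopping time. By Osgood uniqueness, $X^n_\cdot(x)\to X_\cdot(x)$ uniformly on $[0,T]$. Dominated convergence now gives $\mathcal T\tilde\omega_n\overset*\rightharpoonup\mathcal T\tilde\omega$.

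By the Schauder–Tychonoff theorem, $\mathcal T$ has a fixed point. It is a weak solution on $[0,T]$ with datum $\omega_\delta^0\in\mathcal B_M$, and it vanishes on $B_\delta$. By (7),
$$\|\omega_\delta^0-\omega^0\|_{L^1(\mu)}\lesssim\delta^{a/2}.$$
The $L^1(\mu)$ and $L^1$ topologies agree on $\mathcal B_M$, so density follows.

Let $\Delta_T(\omega^0)$ be the diameter, in $C([0,T];L^2(\mu))$, of the set of velocities of weak solutions with datum $\omega^0\in\mathcal B_M$. All these solutions satisfy $|\omega|\le M$, by Lemma 5.

The compactness argument of Theorem 1 applies with $b_\varepsilon=b$ and data converging in $L^1$. It shows that $\Delta_T$ is upper semicontinuous. Thus $\{\Delta_T=0\}=\bigcap_n\{\Delta_T<1/n\}$ is a $G_\delta$ set, and we have shown that it is dense. Since $\mathcal B_M$ is complete, $\bigcap_{T\in\mathbb N}\{\Delta_T=0\}$ is a dense $G_\delta$. This proves uniqueness in case (c).

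In all three cases, every subsequence of an evanescent family has, by Theorem 1, a further subsequence converging to the unique solution. So the whole family converges, and Theorem 2 is proved. ∎

## 7. Proof of Theorem 3

For small $\varepsilon$, $\Omega_\varepsilon$ is a smooth lake with one island and no interior zero. The boundary estimates of Section 3 and the proof of Lemma 5 show that $\omega_\varepsilon$ is transported by a $\mu_\varepsilon$-preserving flow. By Section 5, Proposition 7 applies.

We have $\|b_\varepsilon-b\|_{L^1}\lesssim\varepsilon$. For the upper bound, it therefore suffices to prove $\sigma_\varepsilon(\psi)\lesssim\varepsilon^{1/2}$.

Put $z=\psi-\psi(0)\zeta$. By (6), and since $z$ vanishes on $\partial\Omega$,
$$|\nabla z|\lesssim b/r,\qquad|z|\,|\nabla b|\lesssim b^2/r.$$
Take $\tilde\psi=(b_\varepsilon/b)^2z+\psi(0)\zeta$. Its first term vanishes on $\partial\Omega$, and to second order on $\{b=\varepsilon\}$, so $\tilde\psi\in\mathcal X_\varepsilon$. On $\Omega_\varepsilon$,
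$$\frac{\nabla\tilde\psi}{b_\varepsilon}-\frac{\nabla\psi}b=\frac\varepsilon b\Big(-\frac{\nabla z}b+\frac{2z\nabla b}{b^2}+\frac{\psi(0)\nabla\zeta}{b_\varepsilon}\Big)=O\Big(\frac\varepsilon{br}\Big).$$
Also $|\sqrt{b_\varepsilon}-\sqrt b|^2\le\min(b,\varepsilon^2/b)$. Splitting the integral at $r=\varepsilon^{1/a}$ and $r=1$, we get
$$\sigma_\varepsilon(\psi)^2\lesssim\int_\Omega\min(b,\varepsilon^2/b)\,r^{-2}\,dx\lesssim\varepsilon.$$

For the lower bound, choose an annulus $A_j$ inside the island with $\rho_j^a\asymp\varepsilon$. By Lemma 4(i) and (3), $\|v(t)\|_{L^2(A_j)}\gtrsim|\gamma|$ for small $\varepsilon$. Hence $\mathcal E_\varepsilon(t)^2\ge\int_{A_j}b|v|^2\gtrsim\varepsilon$. ∎

## References

- [AN] S. Agrawal, A. R. Nahmod, *Uniqueness of the 2D Euler equation on rough domains*, arXiv:2308.12926.
- [AL] B. Al Taki, C. Lacave, *Degenerate lake equations: classical solutions and vanishing viscosity limit*, arXiv:2111.05041.
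- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [BM] D. Bresch, G. Métivier, *Global existence and uniqueness for the lake equations with vanishing topography: elliptic estimates for degenerate equations*, Nonlinearity 19 (2006); arXiv:math/0611425.
- [G] L. Galeati, *The 2D Euler equations are well-posed for generic initial data in $L^2$*, arXiv:2604.14100.
- [HW] P. Hartman, A. Wintner, *On the local behavior of solutions of non-parabolic partial differential equations*, Amer. J. Math. 75 (1953), 449–476.
- [HLM] L. E. Hientzsch, C. Lacave, E. Miot, *Lake equations with an evanescent or emergent island*, Commun. Math. Sci. 20 (2022), 85–122; arXiv:2104.02502.
- [LM] C. Lacave, E. Miot, *Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex*, SIAM J. Math. Anal. 41 (2009), 1138–1163.
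- [LNP] C. Lacave, T. Nguyen, B. Pausader, *Topography influence on the lake equations in bounded domains*, J. Math. Fluid Mech. 16 (2014); arXiv:1306.2112.
- [L] G. Loeper, *Uniqueness of the solution to the Vlasov–Poisson system with bounded density*, J. Math. Pures Appl. 86 (2006), 68–79.
- [M] D. Meyer, *A uniqueness theorem for the vortex-wave system with non-constant vorticity near the point vortex*, arXiv:2608.29721.
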